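\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{Proposition}{section}
\allowdisplaybreaks

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\wth}[1]{\wh{\wt{#1}}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\Ph}{\boldsymbol{\Phi}}
\newcommand{\Ps}{\boldsymbol{\Psi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathbb{D}}
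\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title{The Sylvester equation over an arbitrary seed and the general solution
of the elliptic Korteweg-de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy matrix solutions of the elliptic Korteweg-de Vries (KdV) system come from
a Sylvester equation attached to the zero solution. We attach a Sylvester equation
$\Om\bK_1-\bK_2\Om=\Ps\Ph$ to an arbitrary solution of the discrete or the continuous
system and solve it explicitly. This gives new solutions for matrices $\bK_1,\bK_2$ of
any size and Jordan form, without non-resonance conditions. Seeds and their
eigenfunctions are constructed from theta functions of hyperelliptic curves of every genus.
We also identify the general solution. A generic solution of the lattice system is a
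diagonal section of a solution of the lattice modified KdV equation on $\mathbb{Z}^4$,
and the continuous system is a third-order symmetry of the sinh-Gordon equation in
laboratory coordinates. The underlying factorization of the Lax matrix proves the
conjectured Yang-Baxter property of the associated map.
\end{abstract}

\section{Introduction}\label{sec-1}

We study the elliptic lattice potential KdV (elpKdV) system
\begin{subequations}\label{dsys}
\begin{align}
&(a+b+u-\wth u)(a-b+\wh u-\wt u)=a^2-b^2+g(\wt s-\wh s)(\wth s-s),\label{da}\\
&(\wth s-s)(\wt w-\wh w)=[(a+u)\wt s-(b+u)\wh s]\wth s-[(a-\wth u)\wh s-(b-\wth u)\wt s]s,\label{db}\\
&(\wh s-\wt s)(\wth w-w)=[(a-\wt u)s+(b+\wt u)\wth s]\wh s-[(a+\wh u)\wth s+(b-\wh u)s]\wt s,\label{dc}\\
&\Bigl(a+u-\frac{\wt w}{\wt s}\Bigr)\Bigl(a-\wt u+\frac ws\Bigr)=a^2-R(s\wt s),\label{dd}\\
&\Bigl(b+u-\frac{\wh w}{\wh s}\Bigr)\Bigl(b-\wh u+\frac ws\Bigr)=b^2-R(s\wh s)\label{de}
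\end{align}
\end{subequations}
and its continuous counterpart, the epKdV system for $s$ and $A=-u+w/s$,
\begin{subequations}\label{csys}
\begin{align}
s_t&=s_{xxx}+6s_x\Bigl[R(s^2)-A^2+\frac{As_x}{s}-\frac{s_{xx}}{2s}\Bigr],\label{ca}\\
A_t&=A_{xxx}-6A^2A_x+6A_xR(s^2)+\frac{3s_x}{s}\bigl(R(s^2)\bigr)_x.\label{cb}
\end{align}
\end{subequations}
Both are due to Nijhoff and Puttock \cite{NP}.\footnote{System \eqref{csys} is (5.7) of
\cite{NP} with $t$ rescaled by $4$. It agrees with \cite{NSZ}. The coefficients printed in
the 2015 preprint of \cite{SZN} are different.}
Here $R(x)=1/x+3e_1+gx$ with $g\neq0$, and the associated elliptic curve is
\begin{equation}\label{curve}
k^2=K+3e_1+\frac gK .
\end{equation}
Throughout, $k^2$ abbreviates this function of $K$. A tilde shifts $n$ by one and a hat
shifts $m$ by one. Equations \eqref{dd} and \eqref{de} are imposed on all edges and are
read with denominators cleared, so that $s$ may vanish.

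Soliton solutions were found in \cite{NP} by direct linearisation. Sun, Zhang and Nijhoff
\cite{SZN} extended them by means of the Sylvester equation
\begin{equation}\label{oldSE}
\bk\bM+\bM\bk=\br\bc^T-g\bK^{-1}\br\bc^T\bK^{-1},
\end{equation}
where $\bk$ and $\bK$ commute and satisfy \eqref{curve}. They require the eigenvalue sets to obey
\begin{equation}\label{oldcond}
\mathcal{E}(\bk)\cap\mathcal{E}(-\bk)=\varnothing,\qquad
\mathcal{E}(\bK)\cap\mathcal{E}(g\bK^{-1})=\varnothing .
\end{equation}
All these solutions are built on the seed $(u,s,w)=(0,0,1)$.
Recently Nijhoff, Sun and Zhang \cite{NSZ} found elliptic seeds, whose spectral curves are
rescalings of \eqref{curve}, and the one-soliton solutions on them.
Nijhoff, Zhang and Zhang \cite{NZZ} conjectured that \eqref{dsys} defines a Yang-Baxter map.
They named the lack of a factorization of the Lax matrices as the obstacle to a proof.

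In this paper the seed is arbitrary. We replace \eqref{oldSE} by
\begin{equation}\label{SE}
\Om\bK_1-\bK_2\Om=\Ps\Ph ,
\end{equation}
where $\bK_1,\bK_2$ are constant $N\times N$ matrices, and the $2\times N$ matrix $\Ph$ and
the $N\times2$ matrix $\Ps$ are formed from eigenfunctions of the seed. We prove that
\begin{equation}\label{new}
u'=u+(\Ph\Om^{-1}\Ps)_{12},\qquad
\begin{pmatrix}s'\\ w'\end{pmatrix}
=\Bigl(\frac{\det\bK_2}{\det\bK_1}\Bigr)^{1/2}
\bigl(I+\Ph\Om^{-1}\bK_2^{-1}\Ps\bigr)\begin{pmatrix}s\\ w\end{pmatrix}
\end{equation}
is again a solution, of \eqref{dsys} or of \eqref{csys}. The solutions of \cite{SZN} are a
special case, and no condition like \eqref{oldcond} is needed. We supply seeds on
hyperelliptic curves with arbitrary genus and branch points, so \eqref{new} gives explicit
multi-soliton and Jordan block solutions on all these backgrounds. Finally, we reduce both
systems to the sine-Gordon hierarchy, which describes their general solution.

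The tools are classical: the dressing method \cite{ZS} in Sakhnovich's matrix form
\cite{Sak}, the light-cone splitting of the lattice sine-Gordon operator \cite{FV},
and Baker-Akhiezer functions \cite{Kr,BBEIM}. What is new, to our knowledge, is the
description of \eqref{dsys} and \eqref{csys} that makes these tools apply, and the resulting solutions.

Sec.~\ref{sec-2} characterizes the two systems by normal forms of their Lax matrices.
Sec.~\ref{sec-3} solves \eqref{SE}. Sec.~\ref{sec-4} and Sec.~\ref{sec-5} prove \eqref{new}
and describe the general solution in the discrete and the continuous case.
Sec.~\ref{sec-6} treats explicit seeds, and Sec.~\ref{sec-7} contains concluding remarks.
One computation is placed in the Appendix.

\section{Lax matrices: normal forms}\label{sec-2}

Put
\[
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}s\\w\end{pmatrix},\qquad \sigma^\flat=(w,-s).
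\]
The operation $\flat$ applies to any column vector. The pairing $\sigma^\flat\tau$ is
antisymmetric, and $(H\sigma)^\flat=\sigma^\flat\adj H$ for any $2\times 2$ matrix $H$.

\subsection{Discrete case}

The Lax matrix of \cite{NP} has the shape
\begin{equation}\label{L}
L=KE+L_0+\frac gK\,\wt\sigma\sigma^\flat,\qquad
L_0=\begin{pmatrix}a-\wt u&1\\ \ell&a+u\end{pmatrix}.
\end{equation}
For any $\ell$ one has $\det L=-K+\det L_0+gs\wt s-(g/K)\,\wt\sigma^\flat L_0\sigma$.
Hence $\det L=a^2-k^2$ if and only if
\begin{equation}\label{ell}
\ell=3e_1-a^2+gs\wt s+(a+u)(a-\wt u),\qquad \wt\sigma^\flat L_0\sigma=1 .
\end{equation}
Given the first equality, the second is \eqref{dd}.
Let $M$ be the analogous matrix for $b$ and the hat shift.

\begin{Proposition}\label{P:dlax}
The fields $(u,s,w)$ solve \eqref{dsys} if and only if there are matrices $L,M$ of the shape
\eqref{L} with
\begin{equation}\label{dzc}
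\det L=a^2-k^2,\qquad \det M=b^2-k^2,\qquad \wh LM=\wt ML .
\end{equation}
\end{Proposition}

\begin{proof}
We may assume the determinant conditions, which give $\sigma\neq0$ at every vertex.
Multiplying out, we find for some scalar $c$
\[
Z:=\wh LM-\wt ML=\begin{pmatrix}\delta&0\\ c&-\delta\end{pmatrix}+\frac gK Z_1,\qquad
Z_1=(\wh L_0\wh\sigma-\wt M_0\wt\sigma)\sigma^\flat
+\wth\sigma(\wh\sigma^\flat M_0-\wt\sigma^\flat L_0).
\]
Here $\delta$ and $(Z_1)_{12}$ are the right-hand side minus the left-hand side of
\eqref{da} and \eqref{db}, respectively. By \eqref{ell} on the four edges, the first bracket
in $Z_1$ is annihilated by $\wth\sigma{}^\flat$ and the second annihilates $\sigma$.
Thus $Z_1=\kappa\,\wth\sigma\sigma^\flat$ for a scalar $\kappa$.

The matrix $-\adj L$ is the matrix \eqref{L} of the reversed edge, with $a$ replaced by $-a$.
The reflection $n\to-n$, $a\to-a$ preserves \eqref{da} and exchanges \eqref{db} with \eqref{dc}.
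It takes $Z$ to $Z^*=M\adj L-(\adj\wh L)\wt M$, and
\begin{equation}\label{ZZ}
(\adj\wh L)\,Z=Z^*L .
\end{equation}
So $Z=0$ implies $Z^*=0$, and \eqref{da}--\eqref{dc} follow.

Conversely, \eqref{da}--\eqref{dc} give $\delta=0$ and $Z_{12}=Z^*_{12}=0$.
The $(1,1)$ entry of \eqref{ZZ} at $K=\infty$ gives $c=0$, and by symmetry the same holds for $Z^*$.
Now $Z^*$ is a multiple of $\wh\sigma\wt\sigma^\flat$. Multiplying \eqref{ZZ} on the left by
$\wh\sigma^\flat$ yields $\kappa(K\wh s\,\wth s-1)\sigma^\flat=0$. Hence $\kappa=0$ and $Z=0$.
\end{proof}

In particular \eqref{dc}, which was not recovered from the Lax pair in \cite{SZN},
does follow from \eqref{dzc}.

\subsection{Continuous case}

We call two traceless matrices
\begin{equation}\label{UV}
U=KE+\begin{pmatrix}-u&1\\ *&u\end{pmatrix}+\frac gK\sigma\sigma^\flat,\qquad
V=4K^2E+KV_1+V_0+\frac{V_{-1}}{K}+\frac{4g^2}{K^2}\sigma\sigma^\flat,
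\end{equation}
smooth in $(x,t)$, an \emph{admissible pair} if $U_t-V_x+[U,V]=0$ and, as functions of $K$,
\begin{equation}\label{adm}
\det U+k^2+\frac gK\sigma^\flat\sigma_x\in\mathrm{span}\{1\},\qquad
\det V+16k^6+\frac{4g^2}{K^2}\sigma^\flat\sigma_t\in\mathrm{span}\{K,1,K^{-1}\}.
\end{equation}

\begin{Proposition}\label{P:gauge}
Let $(U,V)$ be admissible. Let $G(K;x,t)$ be rational in $K$, holomorphic and invertible at $K=0$,
with $G=I-cE+G_1/K+\cdots$ at infinity and with $\det G$ independent of $(x,t)$. Suppose that
\[
U'=(G_x+GU)G^{-1},\qquad V'=(G_t+GV)G^{-1}
\]
have no poles in $\mathbb{C}\setminus\{0\}$. Then $(U',V')$ is admissible, with
$u'=u-c-(G_1)_{12}$ and $\sigma'=H\sigma$, where $H=G(0)/\sqrt{\det G(0)}$.
\end{Proposition}

\begin{proof}
Zero curvature and tracelessness are preserved. Expansion at $0$ and $\infty$ gives the shape
\eqref{UV} with the stated $u'$ and $\sigma'$. Since $V$ and $G^{-1}G_t$ are traceless,
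\[
\det V'-\det V=-\tr(VG^{-1}G_t)+\det(G^{-1}G_t).
\]
At infinity $G^{-1}G_t=-c_tE+O(K^{-1})$ and $V_{12}=O(K)$, so the difference is $O(K)$.
At zero it is $-4g^2K^{-2}\sigma^\flat H^{-1}H_t\sigma+O(K^{-1})$. This is compensated in \eqref{adm}, because
$\sigma'^\flat\sigma'_t=\sigma^\flat\sigma_t+\sigma^\flat H^{-1}H_t\sigma$.
The argument for $U$ is the same, with all pole orders lowered by one.
\end{proof}

\begin{Proposition}\label{P:clax}
If $(U,V)$ is admissible, then $s$ and $A=-u+w/s$ solve \eqref{csys} wherever $s\neq0$.
Every solution of \eqref{csys} with $s\neq0$ arises in this way.
\end{Proposition}

The proof is given in Appendix~\ref{A:1}.

\section{The Sylvester equation over a seed}\label{sec-3}

A \emph{seed} is a solution of \eqref{dsys} on $\mathbb{Z}^2$, or an admissible pair on a
rectangle around the origin. In the discrete case let $\Sigma$ consist of $0$ and the zeros of
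$(a^2-k^2)(b^2-k^2)$. In the continuous case let $\Sigma=\{0\}$. Put $\DD=\mathbb{C}\setminus\Sigma$.
Let $Y(K)$ be the solution of
\[
\wt Y=LY,\quad \wh Y=MY,\qquad\text{or of}\qquad Y_x=UY,\quad Y_t=VY,
\]
that equals $I$ at the origin. It is holomorphic and invertible for $K\in\DD$.

\subsection{Solution to the Sylvester equation \eqref{SE}}

Choose $\bK_1,\bK_2$ with eigenvalues in $\DD$, and constant matrices $\Ph_0,\Ps_0,\Om_0$ that
satisfy \eqref{SE} with $\det\Om_0\neq0$. This is easy to arrange, since \eqref{SE} can be used to define $\bK_2$.
Write $\Res$ for the sum of the residues in $\DD$, and define
\begin{equation}\label{def}
\begin{gathered}
\Ph=\Res\, Y\Ph_0(K-\bK_1)^{-1},\qquad \Ps=\Res\,(K-\bK_2)^{-1}\Ps_0Y^{-1},\\
\Om=\Om_0+\Res\,(K-\bK_2)^{-1}\Ps\, Y\Ph_0(K-\bK_1)^{-1}.
\end{gathered}
\end{equation}
We abbreviate $\phi=\Ph(K-\bK_1)^{-1}$ and $\psi=(K-\bK_2)^{-1}\Ps$. A subscript $0$ on
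$\phi,\psi$ denotes the value at the origin. The sign $\equiv$ means equality up to a function
holomorphic in $\DD$. For holomorphic $h$ one has $h(K)(K-\bK_1)^{-1}\equiv C(K-\bK_1)^{-1}$,
where $C$ is the residue of the left-hand side, and likewise for $(K-\bK_2)^{-1}h(K)$. Therefore
\begin{equation}\label{cong}
Y\phi_0\equiv\phi,\qquad \psi Y\equiv\psi_0 .
\end{equation}

\begin{Proposition}\label{P:SE}
The matrices \eqref{def} satisfy \eqref{SE}, and
\begin{equation}\label{key}
\psi Y\phi_0\equiv\Om(K-\bK_1)^{-1}-(K-\bK_2)^{-1}\Om_0 .
\end{equation}
\end{Proposition}

\begin{proof}
Equation \eqref{SE} is equivalent to
\begin{equation}\label{res}
\psi\phi=\Om(K-\bK_1)^{-1}-(K-\bK_2)^{-1}\Om ,
\end{equation}
so \eqref{res} holds at the origin. Also $\Res\psi\phi=\Res\psi_0\phi_0=0$, because these functions are
$O(K^{-2})$ and have all their poles in $\DD$. Using the two congruences \eqref{cong} in turn, we get
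\[
\psi Y\phi_0\equiv\psi_0\phi_0+(\Om-\Om_0)(K-\bK_1)^{-1},\qquad
\psi Y\phi_0\equiv\psi\phi+(K-\bK_2)^{-1}(\Om-\Om_0).
\]
The first relation is \eqref{key}. Together they show that the two sides of \eqref{res} are congruent.
Both sides are rational, regular on $\Sigma$ and zero at infinity, so they are equal.
\end{proof}

Note that $\bK_1$ and $\bK_2$ may share eigenvalues. In that case \eqref{SE} has many solutions,
and \eqref{def} selects one of them.

\subsection{Canonical forms}\label{sec-3-2}

The kernel $C(\mu,\lambda)=(Y(\mu)^{-1}Y(\lambda)-I)/(\lambda-\mu)$ is holomorphic on $\DD\times\DD$.
Multiplication by $\lambda-\bK_2$ shows that
$\Res_\mu\psi_0(\mu)C(\mu,\lambda)=\psi(\lambda)Y(\lambda)-\psi_0(\lambda)$. Hence
$\Om-\Om_0=\Res_\lambda\Res_\mu\psi_0(\mu)C(\mu,\lambda)\phi_0(\lambda)$.

\smallskip\noindent
\textit{Case 1.} $\bK_1=\Diag(\lambda_1,\dots,\lambda_N)$, $\bK_2=\Diag(\mu_1,\dots,\mu_N)$.
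The columns of $\Ph$ are $\Ph_j=Y(\lambda_j)\Ph_{0,j}$, the rows of $\Ps$ are $\Ps_i=\Ps_{0,i}Y(\mu_i)^{-1}$, and
\[
\Om_{ij}=\frac{\Ps_i\Ph_j}{\lambda_j-\mu_i}\quad(\lambda_j\neq\mu_i),\qquad
\Om_{ij}=(\Om_0)_{ij}+\Ps_i\,\partial_KY(\lambda_j)\,\Ph_{0,j}\quad(\lambda_j=\mu_i).
\]

\noindent
\textit{Case 2.} $\bK_1=\lambda\bI+\bN_1$, $\bK_2=\mu\bI+\bN_2$ with $\bN_1,\bN_2$ nilpotent. Then
\begin{gather*}
\Ph=\sum_j\frac{\partial_\lambda^jY(\lambda)}{j!}\Ph_0\bN_1^j,\qquad
\Ps=\sum_i\bN_2^i\Ps_0\frac{\partial_\mu^i\,Y(\mu)^{-1}}{i!},\\
\Om=\Om_0+\sum_{i,j}\bN_2^i\Ps_0\frac{\partial_\mu^i\partial_\lambda^jC(\mu,\lambda)}{i!\,j!}\Ph_0\bN_1^j .
\end{gather*}

\noindent
\textit{Case 3.} For general Jordan forms, the formulas of Case 2 apply block by block.

\subsection{The dressing matrix}

Where $\det\Om\neq0$, define the transfer matrix (cf.~\cite{Sak})
\begin{equation}\label{G}
G(K)=I-\Ph\Om^{-1}(K-\bK_2)^{-1}\Ps ,
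\end{equation}
and let $G_0$ be its value at the origin.

\begin{Proposition}\label{P:G}
One has $G^{-1}=I+\phi\,\Om^{-1}\Ps$ and $\det G=\det(K-\bK_1)/\det(K-\bK_2)$.
The matrix $Y'=GYG_0^{-1}$ is holomorphic and invertible in $\DD$.
\end{Proposition}

\begin{proof}
The inverse is verified with \eqref{res}. The determinant equals $\det(\bI-\psi\Ph\Om^{-1})$, and
$(K-\bK_2)\Om-\Ps\Ph=\Om(K-\bK_1)$ by \eqref{SE}. Next, \eqref{cong} and \eqref{key} give
\[
Y'\equiv-\Ph\Om^{-1}\psi_0+\phi\,\Om_0^{-1}\Ps_0
-\Ph\Om^{-1}\bigl[\Om(K-\bK_1)^{-1}-(K-\bK_2)^{-1}\Om_0\bigr]\Om_0^{-1}\Ps_0=0 .
\]
Finally, $\det Y'=\det Y\neq0$.
\end{proof}

The matrices \eqref{G} exhaust the rational dressings of the seed. Indeed, let $G^\sharp$ be rational in $K$,
equal to $I$ at infinity, holomorphic and invertible on $\Sigma$, and such that
$Y^\sharp=G^\sharp Y(G_0^\sharp)^{-1}$ is holomorphic and invertible in $\DD$.
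Take a minimal realization $G_0^\sharp=I-\Ph_0(K-\bK_2)^{-1}\Ps_0$. The eigenvalues of $\bK_2$ and of
$\bK_1=\bK_2+\Ps_0\Ph_0$ are the poles of $G_0^\sharp$ and of its inverse \cite{BGK}, so they lie in $\DD$.
With these data and $\Om_0=\bI$, the matrix $G^\sharp G^{-1}=Y^\sharp Y'^{-1}$ has no poles. Hence
$G^\sharp=G$ wherever $\det\Om\neq0$. In particular, iterating the construction gives nothing further.

\section{The elliptic lattice potential KdV system}\label{sec-4}

\subsection{Solutions on an arbitrary seed}

\begin{Proposition}\label{P:dmain}
Let $(u,s,w)$ be any solution of \eqref{dsys}, and let $\Ph,\Ps,\Om$ be given by \eqref{def}.
Then \eqref{new} solves \eqref{dsys} on every quadrilateral at whose vertices $\det\Om\neq0$.
\end{Proposition}

\begin{proof}
Put $L'=\wt GLG^{-1}=\wt Y'Y'^{-1}$. The second expression is holomorphic in $\DD$ and the first is holomorphic on
$\Sigma\setminus\{0\}$. So $L'$ is a Laurent polynomial. With $G_1=-\Ph\Om^{-1}\Ps$, at infinity
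\[
L'=KE+L_0+\wt G_1E-EG_1+O(K^{-1})
=KE+\begin{pmatrix}a-\wt u'&1\\ *&a+u'\end{pmatrix}+O(K^{-1}).
\]
Since $\det G(0)=\det\bK_1/\det\bK_2$ is constant, the polar part of $L'$ at zero is
\[
\frac gK\,\wt G(0)\wt\sigma\sigma^\flat G(0)^{-1}=\frac gK\,\wt\sigma'\sigma'^\flat .
\]
Thus $L'$ has the shape \eqref{L} for the fields \eqref{new}, and $\det L'=\det L$.
The same holds for $M'=\wh GMG^{-1}$, and $\wh L'M'=\wt M'L'$. Now apply Proposition~\ref{P:dlax}.
\end{proof}

\subsection{Factorization of the Lax matrix}

Suppose $s\neq0$, and put $z=w/s$ and $T=I+zE$. For a solution of \eqref{dsys},
\begin{equation}\label{cL}
\cL=\wt T^{-1}LT=\begin{pmatrix}X_a^+&1-gs\wt s/K\\ K-1/(s\wt s)&X_a^-\end{pmatrix},\qquad
X_a^+X_a^-=a^2-R(s\wt s),
\end{equation}
where
\begin{equation}\label{X}
X_a^+=a-\wt u+z,\qquad X_a^-=a+u-\wt z .
\end{equation}
Define $\cM$ and $X_b^\pm$ in the same way.

Conversely, suppose that matrices of the form \eqref{cL} satisfy $\wh\cL\cM=\wt\cM\cL$.
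The leading terms of the off-diagonal entries give $\wh X_a^\pm+X_b^\mp=\wt X_b^\pm+X_a^\mp$.
These are the compatibility conditions of \eqref{X} and its $b$-version, read as equations for $u$ and $z$.
So $u$ and $z$ exist for any choice of their values at the origin. By Proposition~\ref{P:dlax},
$(u,s,sz)$ solves \eqref{dsys}.

The matrix \eqref{cL} is a form of the lattice sine-Gordon operator \cite{IK}, and we split it as in \cite{FV}.
Choose $p,q$ with
\[
a^2=p^2+3e_1+g/p^2,\qquad b^2=q^2+3e_1+g/q^2,
\]
and set
\[
\cP(s,r;p)=\begin{pmatrix}pr/s&1\\K&ps/r\end{pmatrix},\qquad
\cQ(s,r;p)=\begin{pmatrix}1&-gsr/(pK)\\-1/(psr)&1\end{pmatrix}.
\]
Direct multiplication gives
\begin{equation}\label{fact}
\cL=\cQ(r,\wt s;p)\,\cP(s,r;p),\qquad
X_a^+=\frac{r(p^2-gs\wt s)}{ps},\qquad X_a^-=\frac{p^2s\wt s-1}{pr\wt s}.
\end{equation}
The constraint in \eqref{cL} then holds for every $r$.

\subsection{The general solution}

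Let $S:\mathbb{Z}^4\to\mathbb{C}\setminus\{0\}$, with subscripts denoting unit shifts, and put
$(p_1,p_2,p_3,p_4)=(p,p,q,q)$. To an edge in direction $i$ attach $\cP(S,S_i;p_i)$ if $i$ is odd and
$\cQ(S,S_i;p_i)$ if $i$ is even. Comparing entries shows that the two products around an $(i,j)$ face
agree exactly when
\begin{subequations}\label{4D}
\begin{align}
p_i(SS_j-S_iS_{ij})&=p_j(SS_i-S_jS_{ij}) &&(i-j\text{ even}),\label{4Da}\\
p_ip_j(S_iS_j-SS_{ij})&=gSS_iS_jS_{ij}-1 &&(i-j\text{ odd}).\label{4Db}
\end{align}
\end{subequations}
Equation \eqref{4Db} is Hirota's discrete sine-Gordon equation \cite{H}. Fix $\gamma$ with $g\gamma^4=1$.
The substitution $S=\gamma v^{(-1)^{n_2+n_4}}$ turns all six equations into the lattice potential
modified KdV equation \eqref{4Da} for $v$, with parameters
\[
p,\qquad -1/(\gamma^2p),\qquad q,\qquad -1/(\gamma^2q).
\]
This is H3 with $\delta=0$. It is consistent around the cube \cite{ABS}, so generic values on the four coordinate
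axes extend to a unique solution on $\mathbb{Z}^4$.

\begin{Proposition}\label{P:general}
(1) Let $S$ solve \eqref{4D}. Put $s=S(n,n,m,m)$. Define $X_a^\pm$ by \eqref{fact} with $r=S(n+1,n,m,m)$,
and $X_b^\pm$ likewise with $S(n,n,m+1,m)$. Then \eqref{X} and its $b$-version determine $u,z$ from their
values at the origin, and $(u,s,sz)$ solves \eqref{dsys}.

(2) Let $p^2,g/p^2,q^2,g/q^2$ be distinct. Prescribe $u,s$ on the two axes and $w$ at the origin.
For data outside a countable union of proper algebraic hypersurfaces, \eqref{dsys} has exactly one
solution on $\mathbb{Z}^2$ with these data, and it is of the form (1).
\end{Proposition}

\begin{proof}
(1) By \eqref{4D}, the product of the edge matrices depends only on the endpoints of a path.
With \eqref{fact} this gives $\wh\cL\cM=\wt\cM\cL$, which suffices by the previous subsection.

(2) Treat the data as indeterminates. The edge equations determine $z$ along the axes.
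By \eqref{X} and \eqref{fact}, the data are birationally equivalent to $u(0,0)$, $z(0,0)$ and the values of $S$
on two staircases, one in the $(1,2)$ plane and one in the $(3,4)$ plane.

The squares of the four parameters are distinct. Therefore each equation \eqref{4D} makes any one of its variables
an invertible M\"obius function of any other. Crossing one face at a time, we obtain birational equivalences
between the values on a staircase and those on the two axes of its plane, and between the values on the
four axes through any two points of $\mathbb{Z}^4$. So $S$ extends to $\mathbb{Z}^4$ with nonzero rational values,
and (1) gives a solution with the prescribed data. Moreover, its data on the two lines through any point $(n,m)$
are again algebraically independent.

For uniqueness, note that \eqref{da} and \eqref{db} are linear in $\wth u,\wth s$, with determinant
\[
(X_a^+-X_b^+)(\wh sX_b^--\wt sX_a^-)-gs(\wt s-\wh s)^2 .
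\]
This is not identically zero, since it has a pole at $X_a^+=0$. Then \eqref{dc} gives $\wth w$, because $\wt s\neq\wh s$.
The other three quadrants follow from the reflections used in Proposition~\ref{P:dlax}.
Altogether we have required countably many nonzero rational functions to be finite and nonzero,
and this defines the excluded set.
\end{proof}

\subsection{The Yang-Baxter map}

The matrix \eqref{cL} depends on two edge variables, for instance $X_a^-$ and $1/(s\wt s)$.
In these variables the $(1,2)$, $(2,1)$ and $(2,2)$ entries of $\wt\cM\cL=\wh\cL\cM$ are the relations that
define the map of \cite[Sec.~2.3]{NZZ}. The $(1,1)$ entry follows from them by equality of determinants.
The second coordinate on the curve enters those relations only through its square, and we omit it.

\begin{Proposition}\label{P:YB}
Let the lattice parameters have distinct squares, with $p^4\neq g$ for each of them.
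Then $\wt\cM\cL=\wh\cL\cM$ defines a birational map $(\cL,\wt\cM)\mapsto(\wh\cL,\cM)$.
It is inverted by exchanging $a$ and $b$, and it satisfies the Yang-Baxter relation.
\end{Proposition}

\begin{proof}
By \eqref{fact}, $\wt\cM\cL$ is the product along a path with directions $1,2,3,4$. Crossing four faces reorders
the directions to $3,4,1,2$, which gives $\wh\cL\cM$ birationally.

Now take a generic product of matrices \eqref{cL} with parameters as stated and with rightmost factor $\cL$.
At $K=p^2$ and $K=g/p^2$ the other factors are invertible, so the kernel of the product is that of $\cL$.
If $(1,H)^T$ spans it, then $X_a^++H(1-gs\wt s/K)=0$. These two linear equations determine $X_a^+$ and $s\wt s$.
By induction, the product and the order of the parameters determine all the factors.
This proves uniqueness and the inversion property. Both sides of the Yang-Baxter relation refactorize one triple
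product in the same order, so they agree (cf.~\cite{Ves}).
\end{proof}

\section{The elliptic potential KdV system}\label{sec-5}

\subsection{Solutions on an arbitrary seed}

\begin{Proposition}\label{P:cmain}
Let the seed be any admissible pair, and define $u',s',w'$ by \eqref{def} and \eqref{new}.
Then $s'$ and $A'=-u'+w'/s'$ solve \eqref{csys} wherever $\det\Om\neq0$ and $s'\neq0$.
\end{Proposition}

\begin{proof}
For $G$ in \eqref{G} we have $U'=Y'_xY'^{-1}$ and $V'=Y'_tY'^{-1}$. By Proposition~\ref{P:G} these have no poles in
$\mathbb{C}\setminus\{0\}$. Apply Propositions~\ref{P:gauge} and \ref{P:clax}.
\end{proof}

By Proposition~\ref{P:clax}, every solution of \eqref{csys} with $s\neq0$ can serve as a seed.

\subsection{The general solution}

In the gauge $w=0$, the matrix $U$ is the sine-Gordon operator in laboratory coordinates \cite{FT};
see \eqref{U0}. This suggests the following statement.

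\begin{Proposition}\label{P:shG}
Let $f(\xi,\eta,t)$ satisfy
\begin{subequations}\label{shG}
\begin{align}
f_{\xi\eta}&=F(f):=e^{-2f}-ge^{2f},\label{shGa}\\
f_t&=f_{\xi\xi\xi}-2f_\xi^3+f_{\eta\eta\eta}-2f_\eta^3+18e_1(f_\xi+f_\eta).\label{shGb}
\end{align}
\end{subequations}
Then $s=e^f$ and $A=f_\xi$, restricted to $\xi=\eta=x$, solve \eqref{csys}.
Every analytic solution of \eqref{csys} with $s\neq0$ is locally of this form.
\end{Proposition}

\begin{proof}
Let $f$ satisfy \eqref{shGa}. Put $\partial_x=\partial_\xi+\partial_\eta$, $A=f_\xi$, $B=f_\eta$ and $R=R(e^{2f})$.
Then $dR/df=-2F$, $dF/df=-2(R-3e_1)$, $A_\xi=A_x-F$ and $B_\xi=F$.
Let $\delta$ be the left-hand side of \eqref{shGb} minus its right-hand side.
From $f_{xxx}=f_{\xi\xi\xi}+f_{\eta\eta\eta}+3F_x$ we obtain
\begin{align*}
\delta&=f_t-\bigl(f_{xxx}-2A^3-2B^3+6Rf_x\bigr),\\
\delta_\xi&=A_t-\bigl(A_{xxx}-6A^2A_x+6RA_x-6Ff_x^2\bigr).
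\end{align*}
With $B=f_x-A$, the equations $\delta=0$ and $\delta_\xi=0$ are \eqref{ca} and \eqref{cb}. This proves the first claim.

For the second, solve \eqref{shGa} with the data $f=\ln s$, $f_\xi=A$ on the non-characteristic line $\xi=\eta$,
using the Cauchy-Kovalevskaya theorem with $t$ as a parameter. Since $d^2F/df^2=4F$, differentiation shows that
$f_{\xi\xi\xi}-2f_\xi^3$ and $f_{\eta\eta\eta}-2f_\eta^3$ solve the linearization of \eqref{shGa}.
So do $f_t,f_\xi,f_\eta$, and hence so does $\delta$. The Cauchy data of $\delta$ vanish by \eqref{csys}, so $\delta=0$.
\end{proof}

\section{Explicit seeds}\label{sec-6}

\subsection{The zero seed}

Let $(u,s,w)=(0,0,1)$ and $J=\left(\begin{smallmatrix}0&1\\k^2&0\end{smallmatrix}\right)$. Then
$L=aI+J$ and $M=bI+J$, and the pair $U=J$, $V=4k^2J$ is admissible. Thus $Y=\rho(J)$, where
\[
\rho(k)=(a+k)^n(b+k)^m\qquad\text{or}\qquad\rho(k)=e^{kx+4k^3t}.
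\]
In \cite{SZN} the vectors in \eqref{oldSE} are $\br=\rho(\bk)\rho(-\bk)^{-1}\br_0$, $\bc=\bc_0$ in the
discrete case, and $\br=\rho(\bk)\br_0$, $\bc^T=\bc_0^T\rho(\bk)$ in the continuous case.

\begin{Proposition}\label{P:old}
The solutions
\[
u=\bc^T(\bI+\bM)^{-1}\br,\quad s=\bc^T(\bI+\bM)^{-1}\bK^{-1}\br,\quad
w=1+\bc^T\bk(\bI+\bM)^{-1}\bK^{-1}\br
\]
of \cite{SZN} are instances of \eqref{new} for the zero seed, with $\bK_1=\bK_2=\bK$.
\end{Proposition}

\begin{proof}
Place the origin where $\bI+\bM$ is invertible, and let $\Om_0$ be its value there. Let $\Ph_0$ have rows $\bc_0^T$ and
$\bc_0^T\bk$, and let $\Ps_0=(-\bk\br_0,\br_0)$. Then \eqref{SE} at the origin is the relation
$\bK\bM-\bM\bK=\bk\br\bc^T-\br\bc^T\bk$, which is proved in \cite[Sec.~3.1]{SZN} under \eqref{oldcond}.
From \eqref{curve},
\[
J\phi_0=\phi_0\bk+E\Ph_0(\bI-gK^{-1}\bK^{-1}),\qquad
\psi_0J=-\bk\psi_0+(\bI-gK^{-1}\bK^{-1})\Ps_0E .
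\]
Hence $\Ph=\Ph_0\rho(\bk)$ and $\Ps=\rho(-\bk)^{-1}\Ps_0$, and the second identity also holds for $\psi,\Ps$.
Evaluate both sides of $\Res\psi JY\phi_0=\Res\psi YJ\phi_0$ with these identities and \eqref{cong}, and add
\eqref{oldSE} at the origin. The result is
\[
\bk(\Om-\bI)+(\Om-\bI)\bk=\Ps E\Ph-g\bK^{-1}\Ps E\Ph\bK^{-1}.
\]
In the continuous case $\Ps E\Ph=\br\bc^T$, so $\Om=\bI+\bM$ because \eqref{oldSE} has a unique solution.
In the discrete case the same equalities hold after conjugation by $\rho(\bk)$. Substitution in \eqref{new} gives the claim.
\end{proof}

Values excluded by \eqref{oldcond} are now allowed. For example, let $K_0$ be a zero of $k^2$, let $ab\neq0$, and take
$\bK_1=\bK_2=K_0$, $\Ph_0=(1,0)^T$, $\Ps_0=(0,1)$. This gives the rational solution
\[
u=\frac1\Omega,\qquad s=\frac1{K_0\Omega},\qquad w=1,\qquad
\Omega=\Omega_0+\Bigl(1-\frac g{K_0^2}\Bigr)\Bigl(\frac na+\frac mb\Bigr),
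\]
with $x$ in place of $n/a+m/b$ in the continuous case. Jordan blocks at $K_0$ give further rational solutions by Case 2.
We also note that every solution $u$ of the ordinary lattice potential KdV equation gives a seed $(u,0,1)$ of \eqref{dsys}.

\subsection{Theta function seeds}

We use the standard theory of Baker-Akhiezer functions \cite{Kr,BBEIM}. For its application to the
discrete and continuous sine-Gordon equations see \cite{BP,GH}.
Let $\Gamma$ be the curve of genus $h$
\[
y^2=K\prod_{j=1}^{2h}(K-E_j),
\]
with arbitrary distinct nonzero $E_j$. Let $O$ and $\infty$ be the points over $K=0$ and $K=\infty$.

The function $\zeta=\sqrt K$ is locally meromorphic on $\Gamma$. Choose canonical cycles $\mathfrak a_j,\mathfrak b_j$
such that $\zeta$ is unchanged along every $\mathfrak a_j$. Let it acquire the factor $e^{2\pi i\Delta_j}$ along
$\mathfrak b_j$, with $\Delta\in\{0,\frac12\}^h$. Let $\theta$ be the Riemann theta function, periodic under $\mathbb{Z}^h$,
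and let $\cA(P)$ be the Abel map based at $\infty$. Write $\cA(P)=-\bW/\zeta+\cdots$ there, and let $\partial$ be the
derivative along $\bW$. The bilinear relations for $dK/2K$ show that $\cA(O)=\Delta$ along a suitable path.
We use this path for all expansions at $O$, in the parameter $\nu=-1/(\gamma^2\zeta)$. Note that $\nu^2=g/K$.

The following Abelian integrals are taken with zero $\mathfrak a$-periods.

\smallskip\noindent
\textit{Discrete case.} Let $p^2,g/p^2,q^2,g/q^2$ be distinct, and choose points $P_1,P_2$ over $K=p^2$ and $K=g/p^2$.
Let $d\Theta_a$ have simple poles with residue $1$ at $P_1,P_2$ and residue $-1$ at $O,\infty$. Fix the constant of
integration, and define $d_a,\varepsilon_a$, by
\[
e^{\Theta_a}=\zeta+d_a+O(\zeta^{-1})\ \text{ at }\infty,\qquad
e^{\Theta_a}=\varepsilon_a\nu+O(1)\ \text{ at }O .
\]
Define $\Theta_b,d_b,\varepsilon_b$ likewise from $q$, and put $\Theta=n\Theta_a+m\Theta_b$.

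\smallskip\noindent
\textit{Continuous case.} Put $\omega(\zeta)=\zeta x+(4\zeta^3+18e_1\zeta)t$. Let $\Theta$ be the integral of the second kind with
$\Theta=\omega(\zeta)+O(\zeta^{-1})$ at $\infty$, with $\Theta=\omega(\nu)+O(1)$ at $O$, and with no other poles.

\smallskip
In both cases put
\[
\bZ=\bZ_0+\frac1{2\pi i}\oint_{\mathfrak b}d\Theta,\qquad \Lambda=\frac{\theta(\bZ+\Delta)}{\theta(\bZ)},
\]
where $\bZ_0\in\mathbb{C}^h$ is arbitrary. Define $\chi=(\chi_0,\chi_1)^T$ by
\[
\chi_j(P)=\zeta^je^{\Theta(P)}\,\frac{\theta(\cA(P)+\bZ+j\Delta)}{\theta(\bZ+j\Delta)},\qquad j=0,1.
\]

\begin{Proposition}\label{P:theta}
Wherever $\theta(\bZ)\theta(\bZ+\Delta)\neq0$, the following hold.

(1) One has $\varepsilon_a^2=\varepsilon_b^2=1$, and for any constant $u_0$ the fields
\[
u=\partial\ln\theta(\bZ)+(a-d_a)n+(b-d_b)m+u_0,\qquad
s=\gamma\varepsilon_a^n\varepsilon_b^m\Lambda,\qquad w=s(u+\partial\ln\Lambda)
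\]
solve \eqref{dsys}. The vector $T\chi$ solves their Lax pair.

(2) The fields $s=\gamma\Lambda$ and $A=\partial\ln\Lambda$ solve \eqref{csys}. They come from an admissible pair with
$w=0$, and $\chi_x=U\chi$, $\chi_t=V\chi$.
\end{Proposition}

\begin{proof}
Since $2\Delta\in\mathbb{Z}^h$, the expansions of $\chi$ are
\begin{equation}\label{exp}
\begin{aligned}
&\chi_j=\zeta^je^\Theta\bigl(1-\zeta^{-1}\partial\ln\theta(\bZ+j\Delta)+\cdots\bigr)&&\text{at }\infty,\\
&\chi_0=e^\Theta\Lambda(1+\cdots),\qquad \chi_1=-e^\Theta(\gamma^2\Lambda\nu)^{-1}(1+\cdots)&&\text{at }O.
\end{aligned}
\end{equation}
By Riemann's theorem the zeros of $\theta(\cA(P)+\bZ)$ form a non-special divisor $D$ of degree $h$.
It contains neither $O$ nor $\infty$. Let $\varphi$ be a component of $\chi$, or a forward shift or first derivative of one.
By quasi-periodicity, $\varphi/\chi_0$ is a meromorphic function on $\Gamma$, and its poles away from $O,\infty$ are bounded by $D$.
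The functions $K^j$ and $K^j\chi_1/\chi_0$ have poles of order $2j$ and $2j+1$ at $\infty$, and zeros of the same orders at $O$.
Subtracting a combination of them, with $j\in\mathbb{Z}$, removes the poles of $\varphi/\chi_0$ at $O$ and $\infty$.
What remains is constant, because $D$ is non-special. So $\varphi$ is a combination of $\chi_0,\chi_1$ with Laurent
polynomial coefficients. These coefficients are unique, as $\chi_1/\chi_0$ is not a function of $K$.
Uniqueness gives the zero curvature equations in both cases.

(1) Counting pole orders gives
\[
\wt\chi_0=X_a^+\chi_0+(1-\beta/K)\chi_1,\qquad \wt\chi_1=(K-\beta')\chi_0+X_a^-\chi_1 .
\]
By \eqref{exp} at $\infty$, the coefficients $X_a^\pm$ are given by \eqref{X} with the stated $u$ and $z=w/s$. At $O$ we find
$\beta=g\gamma^2\varepsilon_a\Lambda\wt\Lambda$ and $\beta'=\varepsilon_a/(\gamma^2\Lambda\wt\Lambda)$.
The determinant of this linear system is
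\[
X_a^+X_a^-+\beta+\beta'-K-\beta\beta'/K .
\]
Since $e^{\Theta_a}$ vanishes at $P_1$ and $P_2$, the matrix of the system annihilates $e^{-\Theta}\chi$ at these points.
For generic $\bZ$ this vector is nonzero. Hence the determinant vanishes at $K=p^2$ and $K=g/p^2$, for all $\bZ$ by continuity,
and so it equals $a^2-k^2$. Therefore $\beta\beta'=g$, that is, $\varepsilon_a^2=1$. The same argument gives $\varepsilon_b^2=1$.
It follows that $\beta=gs\wt s$, $\beta'=1/(s\wt s)$ and $X_a^+X_a^-=a^2-R(s\wt s)$.
Thus the matrix is \eqref{cL}, and likewise in the $m$ direction. This proves (1).

(2) Write $\chi_x=U\chi$ and $\chi_t=V\chi$. Let $\mathcal Y$ be the matrix whose columns are the values of $\chi$ on the two sheets.
By \eqref{exp},
\begin{align*}
\mathcal Y&=\Diag(1,\zeta)\,C_\infty\Diag(e^{\omega(\zeta)},e^{-\omega(\zeta)})&&\text{near }\infty,\\
\mathcal Y&=\Diag(c_0,c_1/\nu)\,C_O\Diag(e^{\omega(\nu)},e^{-\omega(\nu)})&&\text{near }O.
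\end{align*}
Here $c_0/c_1=-s^2$, and $C_\infty,C_O$ are power series in $1/\zeta$, $1/\nu$ with constant term
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
Inserting this in $V=\mathcal Y_t\mathcal Y^{-1}$, and using that $V$ depends only on $K$, we get
\begin{align*}
&V=4K^2E+O(K),&&\tr V=O(K^{-1}),&&\det V=-(4\zeta^3+18e_1\zeta)^2+O(K)&&\text{at }\infty,\\
&V=\frac{4g^2}{K^2}\sigma\sigma^\flat+O(K^{-1}),&&\tr V=O(1),&&\det V=-(4\nu^3+18e_1\nu)^2+O(K^{-1})&&\text{at }O,
\end{align*}
with $\sigma=(s,0)^T$. So $\tr V=0$, and $V$ satisfies \eqref{UV} and \eqref{adm}.
The same calculation, with $\zeta$ and $\nu$ in place of the cubic expressions, shows this for $U$.
Finally, \eqref{exp} at $\infty$ gives $U_{11}=\partial\ln\Lambda$. Now apply Proposition~\ref{P:clax}.
\end{proof}

For these seeds $Y$ is the matrix $T\mathcal Y$ (discrete case) or $\mathcal Y$ (continuous case), normalized at the origin.
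Sec.~\ref{sec-3-2} and \eqref{new} then give closed formulas for multi-soliton and Jordan block solutions on a background of genus $h$.
The seeds of \cite{NSZ} can be treated in the same way, using the lattice eigenfunctions computed there.

\section{Conclusions}\label{sec-7}

The Sylvester equation of the elliptic KdV systems extends from the zero seed to every seed, and the extended construction
contains all rational dressings that are regular at the singular values $\Sigma$ and at infinity. The solutions of \cite{SZN}
are one special case. In comparison with \cite{NSZ}, the number of solitons, the Jordan structure, the genus of the background
and its branch points are all arbitrary.

The spectral curve of a solution need not be related to \eqref{curve}. Propositions~\ref{P:general} and \ref{P:shG} explain why.
Both systems belong to the sine-Gordon hierarchy. The curve \eqref{curve} only determines how the flows attached to $K=\infty$ and
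$K=0$ are combined.

Some questions remain. The converse in Proposition~\ref{P:general} is proved for generic data, and that in
Proposition~\ref{P:shG} locally for analytic solutions. Our solutions are complex and may have poles, and we have not studied
conditions for reality or regularity. It would also be natural to look for a similar reduction of the generating PDE in \cite{NZZ}.

\appendix
\section{Proof of Proposition \ref{P:clax}}\label{A:1}

By Proposition~\ref{P:gauge} with $G=I-(w/s)E$, we may assume $w=0$ and $u=-A$. Put
\[
f=\ln s,\qquad B=f_x-A,\qquad P=gs^2,\qquad Q=s^{-2},\qquad F=Q-P .
\]
Then $PQ=g$, $R=P+Q+3e_1$ and $F_x=-2(P+Q)f_x$. The first condition in \eqref{adm} says that
\begin{equation}\label{U0}
U=\begin{pmatrix}A&1-P/K\\K-Q&-A\end{pmatrix}.
\end{equation}
Write $V=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha\end{smallmatrix}\right)$; in this appendix $\gamma$ denotes a matrix entry.
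The $K^{\pm3}$ terms of the second condition in \eqref{adm} give
\begin{gather*}
\alpha=\alpha_1K+\alpha_0+\frac{\alpha_{-1}}K,\qquad
\beta=4K+\beta_0+\frac{\beta_{-1}}K-\frac{4gP}{K^2},\\
\gamma=4K^2+\gamma_1K+\gamma_0-\frac{4gQ}K .
\end{gather*}
The zero curvature equation has the three components
\begin{subequations}
\begin{align}
A_t-\alpha_x+(1-P/K)\gamma-(K-Q)\beta&=0,\label{z11}\\
-2Pf_t/K-\beta_x+2A\beta-2(1-P/K)\alpha&=0,\label{z12}\\
2Qf_t-\gamma_x-2A\gamma+2(K-Q)\alpha&=0.\label{z21}
\end{align}
\end{subequations}
The $K^{\pm2}$ terms of \eqref{z11} vanish identically. The highest and lowest terms of \eqref{z12}, and equally of \eqref{z21}, give
$\alpha_1=4A$ and $\alpha_{-1}=-4gB$. The $K^{\pm1}$ terms of \eqref{z11} and the $K^{\pm2}$ terms of \eqref{adm} then read
\begin{align*}
\gamma_1-\beta_0&=4(A_x-F),& P\gamma_0-Q\beta_{-1}&=4g(B_x-F),\\
\gamma_1+\beta_0&=4(9e_1-A^2),& P\gamma_0+Q\beta_{-1}&=4g(B^2-9e_1).
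\end{align*}
These determine $\beta$ and $\gamma$. The $K^0$ term of \eqref{z12} and the $K^1$ term of \eqref{z21} both give
\[
\alpha_0=A_{xx}-2A^3+18e_1A+2(P+Q)(A+f_x).
\]
The $K^{-1}$ term of \eqref{z12} and the $K^0$ term of \eqref{z21} both give
\[
f_t=\alpha_0+B_{xx}-2B^3+18e_1B+2(P+Q)(B+f_x)=f_{xxx}-2A^3-2B^3+6Rf_x,
\]
which is \eqref{ca}. The only remaining equation is the $K^0$ term of \eqref{z11}:
\[
A_t=\alpha_{0,x}+2F(A^2-B^2)+2(P+Q)(A_x-B_x)=A_{xxx}-6A^2A_x+6RA_x-6Ff_x^2 .
\]
This is \eqref{cb}. All coefficients have now been used. Hence, conversely, for any solution of \eqref{csys}
the formulas above define an admissible pair. \hfill$\square$

\end{document}
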